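\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\E}{\mathscr E}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathbf 1}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Fractional Schr\"odinger operators with general potentials]{Heat kernel estimates of fractional Schr\"odinger operators with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
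We prove two-sided estimates for the heat kernel of $\Delta^{\alpha/2}-V$ on an arbitrary open subset of $\RR^d$, where $\alpha\in(0,2)$ and $V$ is locally integrable and may change sign. For a nonnegative quadratic form, the estimates hold if and only if the form satisfies the Nash inequality. In particular, they hold for every $V\ge0$. Their exponential rate is exact and their two polynomial corrections are optimal. We deduce a criterion for approximate factorization, estimates for the negative Hardy potential that are uniform in the coupling constant, and estimates for attractive Hardy potentials in a half-space up to the critical constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\alpha\in(0,2)$. Let $D\subset\RR^d$ be any nonempty open set and let $V\in L^1_{\rm loc}(D)$ be a real Borel function. We study the operator
$$\LL=\Delta^{\alpha/2}-V$$
with the zero condition outside $D$. Our standing assumption is that
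$$\E_V(f):=\la(-\Delta)^{\alpha/2}f,f\ra+\int_DVf^2\,dx\ge0,\qquad f\in C_c^\infty(D).$$
Let $p(t,x,y)$ be the heat kernel of $\Delta^{\alpha/2}$ on $\RR^d$, and let $\tp(t,x,y)$ be the Feynman--Kac kernel of $\LL$ (Subsection \ref{s:FK}). The estimates involve the total mass, its time average, and the bottom of the spectrum in a ball:
\begin{gather*}
S_t(x)=\int\tp(t,x,y)\,dy,\qquad w_t(x)=\frac1t\int_0^tS_s(x)\,ds,\\
\Lambda(z,r)=\inf\{\E_V(f):f\in C_c^\infty(D\cap B(z,r)),\ \|f\|_2=1\}.
\end{gather*}
For $\gamma\in\RR$ put $\Theta_\gamma(u)=(1+u)^\gamma e^{-u}$, $\Theta_\gamma(\infty)=0$, and
$$I_\gamma(t,x,y)=\int_{\RR^d}p(t,x,z)\,\Theta_\gamma\big(t\Lambda(z,t^{1/\alpha})\big)\,p(t,z,y)\,dz.$$

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is $A>0$ such that
\begin{equation}\label{N}\tag{N}
\|f\|_2^{2+2\alpha/d}\le A\,\E_V(f)\,\|f\|_1^{2\alpha/d},\qquad f\in C_c^\infty(D).
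\end{equation}
\item[(ii)] There is $C\ge1$ such that for all $t>0$ and $x,y\in\RR^d$,
\begin{equation}\label{e:main}
C^{-1}w_t(x)w_t(y)I_{-d/\alpha}(t,x,y)\le\tp(t,x,y)\le Cw_t(x)w_t(y)I_{2+d/\alpha}(t,x,y).
\end{equation}
\item[(iii)] There is $C>0$ such that $\tp(t,x,y)\le Cw_t(x)w_t(y)p(t,x,y)$ for all $t,x,y$.
\end{enumerate}
Under \eqref{N}, the constant in \eqref{e:main} depends only on $d$, $\alpha$ and $A$. With such a constant, $-d/\alpha$ cannot be increased and $2+d/\alpha$ cannot be decreased, even for $V=0$.
\end{theorem}

By the classical Nash inequality for $\Delta^{\alpha/2}$, \emph{the estimate \eqref{e:main} holds for every open set and every $V\ge0$, with $C=C(d,\alpha)$}. It also holds whenever $\E_V\ge\varepsilon\E_0$ for some $\varepsilon>0$. When $V=0$, $tw_t(x)$ is the mean of the exit time from $D$ truncated at $t$. The next result says exactly when $I_\gamma$ may be replaced by $p$.

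\begin{corollary}\label{c:fact}
The factorization
\begin{equation}\label{e:fact}
\tp(t,x,y)\approx S_t(x)S_t(y)p(t,x,y),\qquad t>0,\ x,y\in\RR^d,
\end{equation}
holds if and only if \eqref{N} holds and
\begin{equation}\label{F}\tag{F}
\sup\{r^\alpha\Lambda(x,r):x\in D,\ r>0\}<\infty.
\end{equation}
In this case $S_t\approx w_t$.
\end{corollary}

Our starting point is the theorem of Jakubowski and Wang \cite{JW}, proved independently by Cho, Kim, Song and Vondra\v cek \cite{CKSV}. For $\alpha<d$ and $V=\lambda|x|^{-\alpha}$ with $\lambda>0$, it gives \eqref{e:fact} with $S_t(x)\approx(1\wedge t^{-1/\alpha}|x|)^\delta$, where
\begin{equation}\label{e:lambda}
\lambda=\frac{2^\alpha\Gamma(\frac{\alpha-\delta}2)\Gamma(\frac{d+\delta}2)}{|\Gamma(-\frac\delta2)|\,\Gamma(\frac{d+\delta-\alpha}2)}.
\end{equation}
The constants there depend on $\lambda$. As $\delta$ runs through $((\alpha-d)\vee0,\alpha)$, the right side of \eqref{e:lambda} takes every positive value. For this potential Theorem \ref{th:main} yields the following.

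\begin{theorem}\label{th:hardy}
Let $d\ge1$, $(\alpha-d)\vee0<\delta<\alpha$, $D=\RR^d\setminus\{0\}$ and $V=\lambda|x|^{-\alpha}$, with $\lambda$ given by \eqref{e:lambda}. Put $R_t=((1+\lambda)t)^{1/\alpha}$ and
$$E_c=\Big(1\wedge\frac{|x|}{R_t}\Big)^\delta\Big(1\wedge\frac{|y|}{R_t}\Big)^\delta\Big[e^{-c\lambda t/(t^{1/\alpha}+|x|+|y|)^\alpha}p(t,x,y)+\frac{t^2}{(R_t+|x|+|y|)^{d+2\alpha}}\Big].$$
There is $C=C(d,\alpha)$, independent of $\lambda$, such that $C^{-1}E_C\le\tp(t,x,y)\le CE_{1/C}$ for all $t>0$ and $x,y\in\RR^d$.
\end{theorem}

For fixed $\lambda$ the bracket is comparable to $p(t,x,y)$, which recovers the estimate of \cite{JW}. Our last result concerns a potential of the opposite sign.

\begin{theorem}\label{th:half}
Let $d\ge1$, $D=\{x_d>0\}$ and $V=-\kappa x_d^{-\alpha}$, where
$$\kappa=\frac{\Gamma(\delta+\alpha/2)\Gamma(1-\delta+\alpha/2)}{\Gamma(\delta)\Gamma(1-\delta)},\qquad0<\delta\le\frac12.$$
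Then for $t>0$ and $x,y\in D$,
$$\tp(t,x,y)\approx\Big(1\wedge\frac{x_d}{t^{1/\alpha}}\Big)^{\alpha/2-\delta}\Big(1\wedge\frac{y_d}{t^{1/\alpha}}\Big)^{\alpha/2-\delta}p(t,x,y).$$
\end{theorem}

The value $\delta=1/2$ corresponds to the best Hardy constant \cite{BD}. The case $d=1$ is due to Jakubowski and Maciocha \cite[Theorem 1.1]{JM}, and we use it. For $d\ge2$, couplings that are repulsive relative to the regional fractional Laplacian are covered by \cite{CKSV}. For attractive couplings, the results of Bui and Merz \cite{BM} on Sobolev norms are conditional on this estimate; see also \cite{FM}.

We now recall other related work. For $V=0$, sharp estimates were obtained by Chen, Kim and Song \cite{CKS} in $C^{1,1}$ sets, and the factorization by Bogdan, Grzywny and Ryznar \cite{BGR} in fat sets. It was extended to critical killings in \cite{CKSV,SWW} and by Cho and Song \cite{CS2}. The papers \cite{CKSV,CS2} allow more general processes than we do, but they require a fat set and a nonnegative potential of at most critical size. The attractive Hardy potential on $\RR^d$ was treated in \cite{BGJP}. Estimates that do not factorize are known for particular classes: confining potentials \cite{KS}, horn-shaped regions \cite{CKW} and supercritical killings \cite{CS1}. Integrals similar to $I_\gamma$, with the profile of a confining potential in place of $\Lambda$, appear in the work of Kaleta and Schilling \cite{KS}. We know of no earlier two-sided estimate for arbitrary $D$ or arbitrary $V\ge0$.

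\begin{remark}
If $V+1/T$ satisfies \eqref{N}, then \eqref{e:main} holds for $V$ and $t\le T$. Indeed, the shift changes $\tp$, $w_t$ and $I_\gamma$ by bounded factors.

On the other hand, \eqref{N} does not follow from $\E_V\ge0$. Let $d>2\alpha$, $D=\RR^d$, $h=(1+|x|^2)^{(\alpha-d)/2}$ and $V=\Delta^{\alpha/2}h/h$. Take a smooth cutoff $\eta$ of $B(0,R)$ at scale $R$ and put $f=\eta h$. Then $\|f\|_2\ge c$ and $\|f\|_1\le CR^\alpha$, while \eqref{e:IMS} below gives $\E_V(f)\le CR^{\alpha-d}$. So \eqref{N} fails as $R\to\infty$.
\end{remark}

Since $\tP_t$ need not be bounded on $L^\infty$, we work with local $L^2$ norms. We use Nash's method \cite{Nash}, the IMS localization formula, Caccioppoli inequalities with tails (cf.\ \cite{DKP,KW}), Jensen's inequality in the Feynman--Kac formula, and Meyer's decomposition of jumps (cf.\ \cite{BGK}). Lemma \ref{l:key} plays the role of the uniform boundary Harnack estimates of \cite{BKK}.

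Section 2 contains the construction of $\tp$ and the integral estimates. In Section 3 we prove the equivalences in Theorem \ref{th:main} and Corollary \ref{c:fact}. Section 4 treats Hardy potentials. The optimality of the exponents is shown in the Appendix.

We write $f\approx g$ if $C^{-1}g\le f\le Cg$, and we set $0\cdot\infty=0$. Unless stated otherwise, constants depend only on $d$, $\alpha$, and on $A$ when \eqref{N} is assumed. Functions on $D$ are extended by zero. We put $k=1+d/(2\alpha)$, so that $2k=2+d/\alpha$.

\section{Preliminary estimates}

\subsection{Fractional Laplacian and local norms}
Let $(X_t)$ be the isotropic $\alpha$-stable process, with L\'evy density $\nu(z)=\mathcal A|z|^{-d-\alpha}$. We have $p(t,x,y)\approx t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$ and
$$\E_V(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))\nu(x-y)\,dx\,dy+\int Vfg\,dx.$$
Put $\rho(x)=(1+|x|)^{-d-\alpha}$ and $\rho_a=\rho(\cdot-a)$. We shall constantly use that
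$$p(1,x,y)\approx\rho(x-y),\qquad\rho*\rho\approx\rho,\qquad\rho(x)\le(1+|x-y|)^{d+\alpha}\rho(y).$$
Let $\eta_a(x)=e^{-|x-a|}$ and
$$\|f\|_{(a)}=\|\eta_af\|_2,\qquad[f]_y=\sup_a\frac{\|f\|_{(a)}}{\rho(a-y)}.$$
Then $[\rho_y]_y\le C$. For $f,g\ge0$ we have $\|\eta_af\|_1\le C\rho*f(a)$ and, since $\int\eta_b^2\,db$ is constant,
\begin{equation}\label{e:pair}
\la f,g\ra\le C\int\|f\|_{(b)}\|g\|_{(b)}\,db,\qquad\rho*f(a)\le C\int\rho(a-b)\|f\|_{(b)}\,db\le C[f]_y\,\rho(a-y).
\end{equation}

\subsection{The Feynman--Kac kernel}\label{s:FK}
Suppose first that $V\ge-n$. Let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and
$$\tP_tf(x)=\Ee^x\big[e^{-\int_0^tV(X_s)\,ds}f(X_t);\ t<\tau_D\big].$$
If $q_t(x,\cdot)$ is any density of $\tP_t(x,\cdot)$, we put $\tp(t,x,y)=\la q_{t/2}(x,\cdot),q_{t/2}(y,\cdot)\ra$. This is a symmetric density of $\tP_t$. It satisfies the Chapman--Kolmogorov equation at every point, and $\tp\le e^{nt}p$.

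On $L^2(D)$ we have $\tP_t=e^{-tH}$, where $H\ge0$ is associated with the closure of $(\E_V,C_c^\infty(D))$; see \cite[Sections 4.4 and 6.1]{FOT}. The form domain $\mathscr D$ is stable under taking absolute values and under multiplication by bounded Lipschitz functions $\eta$. Expanding the products gives the localization formula
\begin{equation}\label{e:IMS}
\begin{split}
\E_V(u,\eta^2u)&=\E_V(\eta u)-\mathcal R_\eta(u),\\
\mathcal R_\eta(u)&:=\frac12\iint(\eta(x)-\eta(y))^2u(x)u(y)\nu(x-y)\,dx\,dy.
\end{split}
\end{equation}
Inequality \eqref{N} extends to $g\in\mathscr D\cap L^1$ by cutoff and approximation. If $\|g\|_2\ge(A/\tau)^{d/(2\alpha)}\|g\|_1$, it gives $\|g\|_2^2\le\tau\E_V(g)$. Hence for all $\tau>0$,
\begin{equation}\label{e:Nlin}
\|g\|_2^2\le\tau\E_V(g)+C\min\big\{\tau^{-d/(2\alpha)}\|g\|_1\|g\|_2,\ \tau^{-d/\alpha}\|g\|_1^2\big\}.
\end{equation}

For general $V$, we define $\tp$ as the increasing limit of the kernels for $V_n=V\vee(-n)$. This agrees with the kernel of \cite{JW} and with the perturbation series of \cite{BGJP,JM}. As $n\to\infty$, $S_t$ and $w_t$ increase to their limits. The function $\Lambda$, which is upper semicontinuous in $z$, decreases to its limit. So $I_\gamma$ converges, by dominated convergence, to a positive limit. If $V$ satisfies \eqref{N}, so does $V_n$, with the same $A$.

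The \emph{scaling} $(D,V)\mapsto(t^{-1/\alpha}D,\,tV(t^{1/\alpha}\cdot))$ preserves \eqref{N} and turns each of our estimates at time $t$ into the same estimate at time $1$. Therefore it suffices to prove \eqref{e:main} for $t=1$ and $V$ bounded below. \emph{We assume that $V\ge-n$ until the end of Subsection \ref{s:lower}.} No constant will depend on $n$. We write $w=w_1$, $S=S_1$ and $\Lambda(z)=\Lambda(z,1)$.

\subsection{Integral estimates}
Let $U_s(x,a)=\int_0^s\tP_\sigma\rho_a(x)\,d\sigma$.

\begin{lemma}\label{l:par}
Let $0<s\le1$ and $x,y,a\in\RR^d$.
\begin{enumerate}
\item[(a)] There is $C=C(d,\alpha)$ such that $[\tP_sf]_y\le C[f]_y$ for $0\le f\in L^2$. In particular, $\rho*\tP_s\rho_y\le C\rho_y$. This part does not require \eqref{N}.
\item[(b)] Under \eqref{N}, $\|\tp(s,x,\cdot)\|_{(a)}\le Cs^{-k}U_s(x,a)$ and $U_1(x,a)\le Cs^{-k}U_s(x,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
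Let $u=\tP_sf$, $m(s)=\|u\|_{(a)}$ and $\ell(s)=\rho*u(a)$. For $|z-z'|\le1$ we have $(\eta_a(z)-\eta_a(z'))^2\le C|z-z'|^2\eta_a(z)\eta_a(z')$. So such pairs contribute at most $Cm^2$ to $\mathcal R_{\eta_a}(u)$. The other pairs contribute at most
$$C\int\eta_a^2u\,(\rho*u)\,dz\le C\ell\int\eta_a^2(z)u(z)(1+|z-a|)^{d+\alpha}\,dz\le Cm\ell.$$
The function $m$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$. By \eqref{e:IMS}, for a.e.\ $s$,
\begin{equation}\label{e:ode}
mm'=-\E_V(u,\eta_a^2u)\le-\E_V(\eta_au)+Cm^2+Cm\ell.
\end{equation}
We may divide by $m$ below, since $m'=0$ a.e.\ on $\{m=0\}$.

(a) As $\E_V\ge0$, we get $m'\le C(m+\ell)$. By \eqref{e:pair},
$$[\tP_sf]_y\le[f]_y+C\int_0^s[\tP_\sigma f]_y\,d\sigma.$$
From $\tp\le e^{ns}p$ and Minkowski's inequality we know a priori that $[\tP_sf]_y\le Ce^n[f]_y$. Gronwall's lemma gives the first claim, and \eqref{e:pair} gives the second.

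(b) Apply \eqref{e:Nlin} to $\eta_au$ with $\tau=s/k$, and recall that $\|\eta_au\|_1\le C\ell$. Then \eqref{e:ode} gives $m'\le-km/s+Cm+Cs^{-k}\ell$. Thus $(s^ke^{-Cs}m)'\le C\ell$, and so $m(s)\le Cs^{-k}\int_0^s\ell$. Using this at time $s/2$ with $f=\tp(s/2,x,\cdot)$ proves the first inequality. That inequality, \eqref{e:pair} and (a) give
\begin{align*}
U_1(x,a)-U_s(x,a)&=\int_0^{1-s}\la\tp(s,x,\cdot),\tP_\sigma\rho_a\ra\,d\sigma\\
&\le Cs^{-k}\int U_s(x,b)\rho(b-a)\,db\le Cs^{-k}U_s(x,a).\qedhere
\end{align*}
\end{proof}

The next lemma separates the variables in $U_1$.

\begin{lemma}\label{l:key}
Under \eqref{N}, $U_1(x,a)\approx w(x)\rho(x-a)$ for a.e.\ $x$ and all $a$.
\end{lemma}

\begin{proof}
Fix $x_0$ and $0\le f\in L^2(D)$ vanishing outside $B(x_0,1)$. For $\mu\ge1$ let
$$g=\int_0^1e^{-\mu s}\tP_sf\,ds,\qquad\text{so that}\qquad(H+\mu)g=f-e^{-\mu}\tP_1f\le f.$$
Until $\mu$ is fixed, constants do not depend on it. Let $|b-x_0|\ge4$, and put $M(r)=\|g\|_{L^2(B(b,r))}$ and $\ell=\rho*g(b)$.

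For $1\le r<r+2\sigma\le3$, take $0\le\eta\le1$ with Lipschitz constant $1/\sigma$, equal to $1$ on $B(b,r)$ and to $0$ outside $B(b,r+\sigma)$. Since $\eta f=0$, testing with $\eta^2g$ gives
\begin{equation}\label{e:cacc}
\E_V(\eta g)+\mu\|\eta g\|_2^2\le\mathcal R_\eta(g)\le C_1\sigma^{-\alpha}M(r+2\sigma)^2+C\sigma^{-d-\alpha}\ell^2.
\end{equation}
The first term on the right accounts for pairs with $|z-z'|\le\sigma$, both points of which lie in $B(b,r+2\sigma)$ if $\eta(z)\ne\eta(z')$. For the other pairs we used $\nu\le C\sigma^{-d-\alpha}\rho$ and $\int_{B(b,3)}g\,(\rho*g)\le C\ell^2$.

Now apply \eqref{e:Nlin} to $\eta g$ with $\tau=2^{-d-1}\sigma^\alpha/C_1$. Since $\|\eta g\|_1\le C\ell$, we obtain
$$M(r)^2\le2^{-d-1}M(r+2\sigma)^2+C\sigma^{-d}\ell^2.$$
Iterate this along $r_j=3-2^{-j}$, $\sigma_j=2^{-j-2}$, $j\ge0$. As $M(3)<\infty$, we get $M(2)\le C\ell$. Then \eqref{e:cacc} with $r=1$ and $\sigma=1/2$ gives $\mu M(1)^2\le C\ell^2$. Thus
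$$\|g\|_{L^1(B(b,1))}\le C\mu^{-1/2}\rho*g(b),\qquad|b-x_0|\ge4.$$
With $G=\|g\|_{L^1(B(x_0,5))}$, it follows that for every $a$,
$$\rho*g(a)\le C\int\rho(a-b)\|g\|_{L^1(B(b,1))}\,db\le C\rho(a-x_0)G+C\mu^{-1/2}\rho*g(a).$$
Fix $\mu$ so large that the last term can be absorbed. The reverse inequality is trivial, so $\rho*g(a)\approx\rho(a-x_0)G$. Integration in $a$ gives $G\approx\|g\|_1$. By the symmetry of $\tP_s$, this means that
$$\la f,U_1(\cdot,a)\ra\approx\rho(a-x_0)\la f,w\ra.$$
Since $f$ and $x_0$ are arbitrary, the claim holds for each $a$ and a.e.\ $x$. Countably many $a$ suffice, because $\rho_a\approx\rho_{a'}$ when $|a-a'|\le1$.
\end{proof}

Lemmas \ref{l:par}(b) and \ref{l:key} show that under \eqref{N}, for a.e.\ $x$,
\begin{equation}\label{e:smooth}
[\tp(s,x,\cdot)]_x\le Cs^{-k}w(x),\qquad0<s\le1.
\end{equation}

\begin{lemma}\label{l:ae}
If either inequality in \eqref{e:main} holds at $t=1$ for a.e.\ $(x,y)$, then it holds at $t=1$ for all $(x,y)$.
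\end{lemma}

\begin{proof}
Integrate the inequality, written at $(x',y')$, against $\tp(\varepsilon,x,x')\tp(\varepsilon,y,y')\,dx'dy'$, and let $\varepsilon\to0$. The kernel becomes
$$\tp(1+2\varepsilon,x,y)=\la\tp(1/2,x,\cdot),\tP_{2\varepsilon}\tp(1/2,y,\cdot)\ra\to\tp(1,x,y).$$
The measure $\tp(\varepsilon,x,x')w(x')\,dx'$ has mass $\int_\varepsilon^{1+\varepsilon}S_s(x)\,ds\to w(x)$. It concentrates at $x$, because $w\le e^n$ and $\tp\le e^{n\varepsilon}p$. Since $I_\gamma(1,\cdot,\cdot)$ is bounded and continuous, the claim follows.
\end{proof}

\section{Two-sided estimates of $\tp(t,x,y)$}

\subsection{Upper bounds of $\tp(1,x,y)$}
We first show that the local eigenvalue can be subtracted from the potential.

\begin{lemma}\label{l:loc}
There is $C_0=C_0(d,\alpha)$ with the following property. If $L>0$, $\phi=\Lambda(\cdot,1/2)\wedge L$ and $V'=V-\phi+C_0$, then $\E_{V'}\ge0$.
\end{lemma}

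\begin{proof}
Take $\chi\in C_c^\infty(B(0,1/4))$ with $\|\chi\|_2=1$, and put $\chi_b=\chi(\cdot-b)$. Let $f\in C_c^\infty(D)$. Integrate \eqref{e:IMS} in $b$ and use $\int(\chi_b(x)-\chi_b(y))^2\,db\le C(1\wedge|x-y|^2)$. This gives
$$\E_V(f)+C_0\|f\|_2^2\ge\int\E_V(\chi_bf)\,db\ge\int\Lambda(b,1/4)\|\chi_bf\|_2^2\,db.$$
If $\chi_b(z)\ne0$, then $B(b,1/4)\subset B(z,1/2)$, and so $\Lambda(b,1/4)\ge\phi(z)$. Hence the right side is at least $\int\phi f^2$.
\end{proof}

\begin{theorem}[Upper bounds]\label{th:UB}
Under \eqref{N}, $\tp(1,x,y)\le Cw(x)w(y)I_{2k}(1,x,y)$.
\end{theorem}

\begin{proof}
We shall apply \eqref{e:smooth} at both ends of the time interval, for a time that depends on the path. Let $\phi$ and $V'$ be as in Lemma \ref{l:loc}, and let $P'_s$ be the semigroup corresponding to $V'$.

For $j\ge2$ put $\varepsilon_j=2^{-j}$. Let $a_2=0$ and $a_j=2^{j-1}$ for $j\ge3$. Define
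$$\Phi_j(u)=\begin{cases}e^{-a_j}(1+a_j-u),&0\le u\le a_j,\\e^{-u},&u\ge a_j.\end{cases}$$
These functions are convex and decreasing. We have $\Phi_j(u)\le e^{-u}$, and $\Phi_j(u)\le2e^{-u}e^{-a_j/4}$ if $a_j>2u$. Therefore
\begin{equation}\label{e:sum}
\sum_{j\ge2}\varepsilon_j^{-2k}\Phi_j(u)\le C\Theta_{2k}(u).
\end{equation}

For a given path let $F_j=\int_{\varepsilon_j}^{1-\varepsilon_j}\phi(X_s)\,ds$. This sequence is nondecreasing and bounded by $L$. Let $j\ge2$ be the first index with $F_j\le2^j$. Then $F_j\ge a_j$, and the average $\bar F=F_j/(1-2\varepsilon_j)$ satisfies $F_j\le\bar F\le F_j+4$. Hence $1\le e^4e^{F_j}\Phi_j(\bar F)$. By Jensen's inequality, every path satisfies
$$1\le2e^4\sum_{j\ge2}e^{F_j}\int_{\varepsilon_j}^{1-\varepsilon_j}\Phi_j(\phi(X_s))\,ds.$$
Insert this into the Feynman--Kac formula. On $[\varepsilon_j,1-\varepsilon_j]$, the factor $e^{F_j}$ changes $V$ into $V'-C_0$. By the Markov property, for a.e.\ $(x,y)$,
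\begin{equation}\label{e:split}
\tp(1,x,y)\le C\sum_{j\ge2}\int_0^{1-2\varepsilon_j}\big\la P'_s\tp(\varepsilon_j,x,\cdot),\ \Phi_j(\phi)\,P'_{1-2\varepsilon_j-s}\tp(\varepsilon_j,y,\cdot)\big\ra\,ds.
\end{equation}
Lemma \ref{l:par}(a) applies to $V'$. Together with \eqref{e:smooth}, it gives
$$\|P'_s\tp(\varepsilon_j,x,\cdot)\|_{(b)}\le C\varepsilon_j^{-k}w(x)\rho(x-b).$$
On $B(b,1/2)$ we have $\phi\ge\Lambda(b)\wedge L$. Averaging over these balls, we get for $f,g\ge0$,
$$\la f,\Phi_j(\phi)g\ra\le C\int\Phi_j(\Lambda(b)\wedge L)\|f\|_{(b)}\|g\|_{(b)}\,db.$$
Thus \eqref{e:split} and \eqref{e:sum} yield
$$\tp(1,x,y)\le Cw(x)w(y)\int\rho(x-b)\,\Theta_{2k}(\Lambda(b)\wedge L)\,\rho(b-y)\,db.$$
Let $L\to\infty$ and apply Lemma \ref{l:ae}.
\end{proof}

\subsection{Lower bounds of $\tp(1,x,y)$}\label{s:lower}

\begin{lemma}\label{l:ground}
Assume \eqref{N}, and let $B=B(z,1)$ and $0\le s\le1$. Then $\la\I_B,\tP_s\I_B\ra\ge c\,\Theta_{-d/\alpha}(\Lambda(z))$.
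\end{lemma}

\begin{proof}
We may assume that $B\cap D\ne\emptyset$. The semigroup of the pair $(B\cap D,V)$ is Hilbert--Schmidt and is dominated by $\tP_s$. Let $\varphi\ge0$ be a ground state of it with $\|\varphi\|_2=1$. The corresponding eigenvalue is $\Lambda(z)$. The spectral theorem gives $\la\I_B,\tP_s\I_B\ra\ge e^{-\Lambda(z)}\|\varphi\|_1^2$, and \eqref{N} gives $\|\varphi\|_1^2\ge(A\Lambda(z))^{-d/\alpha}$.
\end{proof}

Let $J=\mathcal A\rho$, so that $J\le\nu$. On $L^2(D)$ define $Kf=\I_D(J*f)$ and $Q_s=e^{-s(H+K)}$. The form of $H+K$ is
$$\frac12\iint(f(x)-f(y))^2(\nu-J)(x-y)\,dx\,dy+\int(V+\|J\|_1)f^2\,dx.$$
It does not increase when $f$ is replaced by $|f|$. By the Beurling--Deny criterion, $Q_s$ preserves positivity. Since $K$ is bounded, we have Duhamel's formula
\begin{equation}\label{e:duh}
\tP_t=Q_t+\int_0^tQ_sK\tP_{t-s}\,ds=Q_t+\int_0^t\tP_sKQ_{t-s}\,ds.
\end{equation}
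In particular, $0\le Q_tf\le\tP_tf$ for $f\ge0$.

\begin{lemma}\label{l:Q}
Under \eqref{N} there is $T=T(d,\alpha)\in(0,1/2]$ such that for every $z$,
$$\int_0^TQ_s\rho_z\,ds\ge c\,w\rho_z\quad\text{a.e.}$$
\end{lemma}

\begin{proof}
Lemma \ref{l:par}(a) gives $KQ_s\rho_z\le C\rho_z$ for $s\le1$. Integrating the second identity in \eqref{e:duh}, we get
$$U_T(\cdot,z)\le\int_0^TQ_s\rho_z\,ds+CT\,U_T(\cdot,z).$$
Choose $T$ with $CT\le1/2$. Finally, $U_T(\cdot,z)\ge c\,U_1(\cdot,z)\ge c\,w\rho_z$ by Lemmas \ref{l:par}(b) and \ref{l:key}.
\end{proof}

\begin{theorem}[Lower bounds]\label{th:LB}
Under \eqref{N}, $\tp(1,x,y)\ge c\,w(x)w(y)I_{-d/\alpha}(1,x,y)$.
\end{theorem}

\begin{proof}
Let $0\le f,g\in L^2(D)$ and $B_z=B(z,1)$. The integral $\int\I_{B_z}(x)\I_{B_z}(y)\,dz$ is bounded, and $Kf\ge c\,\rho*f(z)$ on $B_z\cap D$. So for $0\le\sigma\le1$, Lemma \ref{l:ground} gives
\begin{align*}
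\la Kf,\tP_\sigma Kg\ra&\ge c\int\rho*f(z)\,\rho*g(z)\,\la\I_{B_z},\tP_\sigma\I_{B_z}\ra\,dz\\
&\ge c\int\la f,\rho_z\ra\la g,\rho_z\ra\,\Theta_{-d/\alpha}(\Lambda(z))\,dz.
\end{align*}
We use \eqref{e:duh} twice, then this bound with $Q_sf$ and $Q_{s'}g$ in place of $f$ and $g$, and then Lemma \ref{l:Q}:
\begin{align*}
\la f,\tP_1g\ra&\ge\int_0^T\!\!\int_0^T\la KQ_sf,\tP_{1-s-s'}KQ_{s'}g\ra\,ds\,ds'\\
&\ge c\int\la f,w\rho_z\ra\la g,w\rho_z\ra\,\Theta_{-d/\alpha}(\Lambda(z))\,dz.
\end{align*}
This is the assertion for a.e.\ $(x,y)$. Lemma \ref{l:ae} completes the proof.
\end{proof}

By Subsection \ref{s:FK}, we have proved (i)$\Rightarrow$(ii) in Theorem \ref{th:main}. The implication (ii)$\Rightarrow$(iii) is clear, since $I_\gamma\le Cp(2t,x,y)\le Cp(t,x,y)$.

\subsection{Necessity of the Nash inequality}
From now on $V$ need not be bounded below. The next proposition contains (iii)$\Rightarrow$(i).

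\begin{prop}\label{p:nec}
Let $v_t=w_t$ or $v_t=S_t$. Suppose that $\tp(t,x,y)\le C_*v_t(x)v_t(y)p(t,x,y)$ for all $t,x,y$. Then \eqref{N} holds. Moreover, every Lipschitz $f\ge0$ with compact support in $D$ satisfies
\begin{equation}\label{e:locN}
\|f\|_2^2\le C\E_V(f)+C\|\rho*f\|_2^2,\qquad C=C(d,\alpha,C_*).
\end{equation}
\end{prop}

\begin{proof}
Write $v_1=\int_{[0,1]}S_s\,\vartheta(ds)$, where $\vartheta$ is Lebesgue measure or the unit mass at $1$. Put $f_b=f\I_{B(b,1)}$. By the hypothesis and Young's inequality,
\begin{equation}\label{e:n1}
\la f,\tP_1f\ra\le C\iint\la f_a,v_1\ra\rho(a-b)\la f_b,v_1\ra\,da\,db\le C\int\la f_b,v_1\ra^2\,db.
\end{equation}
Let $\tP^n_s$ and $v^n_1$ correspond to $V_n$, and put $u=\int\tP_s^nf\,\vartheta(ds)$. The spectral theorem gives
$$\|f-u\|_2^2\le\E_{V_n}(f),\qquad\|f\|_2^2\le\la f,\tP_1^nf\ra+\E_{V_n}(f).$$
We have $[f_b]_b\le C\|f_b\|_2$. So by Lemma \ref{l:par}(a), for $R\ge2$ the integral of $\tP^n_sf_b$ over $B(b,R)^c$ is at most $CR^{-\alpha}\|f_b\|_2$. Hence
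$$\la f_b,v_1^n\ra=\int\|\tP_s^nf_b\|_1\,\vartheta(ds)\le CR^{-\alpha}\|f_b\|_2+C_R\,\rho*u(b).$$
Squaring and integrating, we obtain
$$\int\la f_b,v_1^n\ra^2\,db\le CR^{-2\alpha}\|f\|_2^2+C_R\big(\E_{V_n}(f)+\|\rho*f\|_2^2\big).$$
Let $n\to\infty$ and use \eqref{e:n1}. Choosing $R$ large gives \eqref{e:locN}.

Now $\|\rho*f\|_2\le C\|f\|_1$, and the hypothesis is invariant under scaling. Thus
$$\|f\|_2^2\le Ct\,\E_V(f)+Ct^{-d/\alpha}\|f\|_1^2,\qquad t>0.$$
Optimize in $t$. Since $\E_V(|f|)\le\E_V(f)$, this proves \eqref{N}.
\end{proof}

\subsection{Factorization}

\begin{proof}[Proof of Corollary \ref{c:fact}]
By scaling we work with $t=1$. Integrate $\rho*\tP_s\rho_y\le C\rho_y$ in $y$, first for $V_n$, and let $n\to\infty$. This gives $\rho*w\le C$ and $\rho*S\le C$. Lemma \ref{l:ground} passes to the limit as well.

Assume \eqref{N} and \eqref{F}, and let $x\in D$. For $z\in B(x,1/2)$ we have $\Lambda(z)\le\Lambda(x,1/2)\le C$. Hence $I_\gamma(1,x,y)\approx\rho(x-y)$, and $\tp(1,x,y)\approx w(x)w(y)\rho(x-y)$. Therefore $S\approx w\,(\rho*w)$. Lemma \ref{l:ground} gives $\rho*w\ge c$ on $D$. So $S\approx w$, and \eqref{e:fact} follows.

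Conversely, assume \eqref{e:fact}. Then \eqref{N} holds by Proposition \ref{p:nec}. The function $S$ is finite a.e. It is positive a.e.\ on $D$, because $\tP^n_1$ is a positive definite and injective operator on $L^2(D)$. Integrating \eqref{e:fact} in $y$, we get $\rho*S\ge c$ a.e.\ on $D$, and hence everywhere on $D$.

Let $\theta=\Theta_{2k}(\Lambda(\cdot))$. Integrating \eqref{e:main} in $y$ gives $S\le Cw\,(\rho*\theta)$. The bound $\rho*w\le C$ implies $\la\rho_xw,\rho_z\ra\le C\rho(x-z)$. So for $x\in D$,
$$c\le\rho*S(x)\le C\,\rho*\theta(x).$$
As $\Theta_{2k}$ is bounded and vanishes at infinity, there is $R$, independent of $x$, such that $\Lambda(z)\le R$ for some $z\in B(x,R)$. Thus $\Lambda(x,R+1)\le R$. By scaling, this is \eqref{F}.
\end{proof}

\section{Hardy potentials}

\subsection{Estimates uniform in the coupling constant}
In this subsection $D$ and $V$ are as in Theorem \ref{th:hardy}, and $R=(1+\lambda)^{1/\alpha}$. Constants depend only on $d$ and $\alpha$. By \eqref{e:lambda}, the function $(\alpha-\delta)(1+\lambda)$ extends to a continuous positive function of $\delta\in[(\alpha-d)\vee0,\alpha]$. So $1+\lambda\approx(\alpha-\delta)^{-1}$. We also have
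\begin{equation}\label{e:LH}
\lambda(1+|z|)^{-\alpha}\le\Lambda(z)\le C+C\lambda(1+|z|)^{-\alpha}.
\end{equation}
The lower bound is the infimum of $V$ on $B(z,1)$. For the upper bound, use a test function in a ball of radius $1/4$ contained in $B(z,1)\cap\{|x|\ge|z|+1/2\}$.

\begin{lemma}\label{l:w}
We have $w(x)\approx(1\wedge|x|/R)^\delta$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B(0,3))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,2)$. Put $\Psi=\chi|x|^\delta+1-\chi$, so that $\Psi\approx1\wedge|x|^\delta$. The formula for the fractional Laplacian of a power \cite{Kw} says that $\LL|x|^\delta=0$ for $x\ne0$. Hence
$$-\LL\Psi(x)=\int(1-\chi(z))(|z|^\delta-1)\nu(x-z)\,dz,\qquad0<|x|\le1.$$
This quantity lies between $0$ and $C/(\alpha-\delta)$. It is at least $c/(\alpha-\delta)$ if $\delta\ge\alpha/2$. For $|x|>1$ we have $|\LL\Psi|\le C(1+\lambda)$.

Let $\psi=\Psi(\cdot/R)$. By homogeneity, $|\LL\psi|\le C$ on $D$. Also $\psi\ge1$ for $|x|\ge R$. So there is $b=b(d,\alpha)>0$ such that $g=b\psi-\LL\psi$ satisfies $0\le g\le C$ on $D$, and $g\ge c$ if $\delta\ge\alpha/2$.

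Apply Dynkin's formula up to the exit time from $\{|x|>\varepsilon\}$, and let $\varepsilon\to0$. These times increase to $\tau_D$, and $\psi\le\varepsilon^\delta$ at the exit point. We obtain
$$\psi=e^{-b}\tP_1\psi+\int_0^1e^{-bs}\tP_sg\,ds.$$
Since $V\ge0$, we have $S\le w$, and therefore $\psi\le Cw$. If $\delta\ge\alpha/2$, the integral term gives $\psi\ge cw$. If $\delta<\alpha/2$, then $\lambda$, $R$ and $\Lambda$ are bounded by a constant. In that case \eqref{e:main} gives
$$\psi\ge c\tP_1\psi\ge cw\,\big(\rho*(w\psi)\big)\ge cw\,(\rho*\psi^2)\ge cw.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hardy}]
By scaling, let $t=1$. In view of \eqref{e:main}, \eqref{e:LH} and Lemma \ref{l:w}, it suffices to estimate
$$\int\rho(x-z)e^{-c\lambda(1+|z|)^{-\alpha}}\rho(z-y)\,dz$$
for a fixed $c>0$. Let $|x|\le|y|$ and $m=1+|x|+|y|$.

The region $|z|\le2m$ contributes at most $Ce^{-c\lambda(3m)^{-\alpha}}\rho(x-y)$. For $|z|>2m$ we have $\rho(x-z)\rho(z-y)\approx|z|^{-2d-2\alpha}$. So this region contributes at most
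$$C\min\{m^{-d-2\alpha},\lambda^{-(d+2\alpha)/\alpha}\}\le C(R+|x|+|y|)^{-d-2\alpha}.$$
For the lower bound, integrate over $B(y,1/2)$, where $1+|z|\ge m/2$, and over $\{|z|>2(m+R)\}$, where the exponential factor is bounded below.
\end{proof}

\subsection{Half-spaces and singular subspaces}
The factorization is preserved when free variables are added. This is not immediate, because the coordinates of $X$ are dependent.

\begin{prop}\label{p:lift}
Let $1\le d_0<d$, and write $x=(x',x'')$ with $x'\in\RR^{d_0}$. Suppose that a pair $(D_0,V_0)$ in $\RR^{d_0}$ satisfies $\E_{V_0}\ge0$ and \eqref{e:fact}, with total mass $S_t^0$. Then $D=D_0\times\RR^{d-d_0}$ and $V(x)=V_0(x')$ satisfy \eqref{e:fact}, with $S_t(x)=S_t^0(x')$.
\end{prop}

\begin{proof}
The first $d_0$ coordinates of $X$ form the isotropic $\alpha$-stable process in $\RR^{d_0}$. So $S_t(x)=S_t^0(x')$. We verify the conditions of Corollary \ref{c:fact}. Condition \eqref{F} is inherited from $(D_0,V_0)$ by using product test functions and the inequality $|\xi|^\alpha\le|\xi'|^\alpha+|\xi''|^\alpha$.

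To prove \eqref{N}, let $f\ge0$ be Lipschitz with compact support in $D$. With the unitary Fourier transform, $\E_V(f)=\E'+\E''$, where
$$\E'=\int\E_{V_0}(f(\cdot,x''))\,dx''\ge0,\qquad\E''=\int(|\xi|^\alpha-|\xi'|^\alpha)|\hat f(\xi)|^2\,d\xi\ge0.$$
Apply \eqref{e:locN} to $f(\cdot,x'')$ and integrate in $x''$. We get
$$\|f\|_2^2\le C\E'+\int\omega(\xi')|\hat f(\xi)|^2\,d\xi,$$
where $\omega$ is bounded and tends to zero at infinity, by the Riemann--Lebesgue lemma. Choose $L$ such that $\omega\le1/2$ for $|\xi'|>L$. That part of the integral is absorbed by the left side. The part with $|\xi'|\le L$ and $|\xi|>2L$ is at most $C\E''$. The part with $|\xi|\le2L$ is at most $C\|f\|_1^2$. Thus $\|f\|_2^2\le C\E_V(f)+C\|f\|_1^2$. The hypotheses are invariant under scaling, so \eqref{N} follows as in Proposition \ref{p:nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:half}]
For $d=1$, the form is nonnegative by \cite{BD}, and the estimate is \cite[Theorem 1.1]{JM}. Since $\alpha/2-\delta>-1$, integrating it in $y$ gives $S_t^0(x)\approx(1\wedge t^{-1/\alpha}x)^{\alpha/2-\delta}$. So \eqref{e:fact} holds on the half-line. Now apply Proposition \ref{p:lift} with $x'=x_d$.
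\end{proof}

\begin{remark}
In the same way, \cite[Theorem 1.1]{BGJP} lifts to potentials that are singular on a subspace. Let $\alpha<d_0<d$, $0<\delta\le(d_0-\alpha)/2$, $D=\{x'\ne0\}$ and
$$V(x)=-\frac{2^\alpha\Gamma(\frac{\alpha+\delta}2)\Gamma(\frac{d_0-\delta}2)}{\Gamma(\frac\delta2)\Gamma(\frac{d_0-\delta-\alpha}2)}\,|x'|^{-\alpha}.$$
Then \eqref{e:fact} holds with $S_t(x)\approx(1\wedge t^{-1/\alpha}|x'|)^{-\delta}$ on $D$. The critical constant is included.
\end{remark}

\section{Appendix: Optimality of the exponents}
Let $V=0$, $t=1$ and $B=B(0,r)$, where $r\to0$. Let $\mu=\mu_1r^{-\alpha}$ be the principal Dirichlet eigenvalue of $B$.

\emph{The upper bound.} Suppose that it holds with $I_\gamma$, uniformly in $D$. Take $D=B$. Then $w\le Cr^\alpha$ and $\Lambda(z)\ge\mu$ for all $z$. For small $r$ we get
$$e^{-\mu}\le\int_B\tp(1,x,x)\,dx\le Cr^{d+2\alpha}\mu^\gamma e^{-\mu}.$$
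Hence $\gamma\ge2+d/\alpha$.

\emph{The lower bound.} Suppose that it holds with $I_\gamma$, uniformly in $D$. Take $D=B\cup B'$, where $B'=B(x_0,r/2)$ and $|x_0|=1$. Then $\int_{B'}w\ge cr^{d+\alpha}$, and $\Lambda(z)\le\mu$ for $|z|<1/2$. So for small $r$,
\begin{equation}\label{e:opt}
\la\I_{B'},\tP_1\I_{B'}\ra\ge cr^{2d+2\alpha}\mu^\gamma e^{-\mu}.
\end{equation}
Write $H=H_0-N$. Here $H_0$ is the direct sum of the Dirichlet operators of the two balls, and $N$ has the kernel $\nu(x-y)$ for $x$ and $y$ in different balls. We have $\|N\|\le Cr^d$, and so $\|\tP_s\|\le Ce^{-s\mu}$ for $s\le1$. With $T_s=e^{-sH_0}$, we also have $\|T_s\I_{B'}\|_2\le Cr^{d/2}e^{-2^\alpha\mu s}$.

Apply Duhamel's formula twice. The term of first order in $N$ vanishes, because $N$ interchanges the balls. Therefore
\begin{align*}
\la\I_{B'},\tP_1\I_{B'}\ra&=\la\I_{B'},T_1\I_{B'}\ra+\iint_{s,s'>0,\ s+s'<1}\la NT_s\I_{B'},\tP_{1-s-s'}NT_{s'}\I_{B'}\ra\,ds\,ds'\\
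&\le Cr^de^{-2^\alpha\mu}+Cr^{3d}\mu^{-2}e^{-\mu}\le Cr^{3d+2\alpha}e^{-\mu}.
\end{align*}
Comparison with \eqref{e:opt} gives $\mu^\gamma\le Cr^d$, that is, $\gamma\le-d/\alpha$. This completes the proof of Theorem \ref{th:main}.\qed

\begin{thebibliography}{99}
\bibitem{BGK} M.~T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time, \emph{J. Reine Angew. Math.} 626 (2009).
\bibitem{BD} K. Bogdan and B. Dyda, The best constant in a fractional Hardy inequality, \emph{Math. Nachr.} 284 (2011).
\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski and D. Pilarczyk, Fractional Laplacian with Hardy potential, \emph{Comm. Partial Differential Equations} 44 (2019).
\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, \emph{Ann. Probab.} 38 (2010).
\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions, \emph{Probab. Theory Related Fields} 140 (2008).
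\bibitem{BM} T.~A. Bui and K. Merz, Equivalence of Sobolev norms in Lebesgue spaces for Hardy operators in a half-space, arXiv:2309.02928.
\bibitem{CKW} X. Chen, P. Kim and J. Wang, Two-sided Dirichlet heat kernel estimates of symmetric stable processes on horn-shaped regions, arXiv:2101.12513.
\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian, \emph{J. Eur. Math. Soc.} 12 (2010).
\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v cek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, \emph{J. Math. Pures Appl.} 143 (2020).
\bibitem{CS1} S. Cho and R. Song, Fractional Laplacian with supercritical killings, preprint, 2024.
\bibitem{CS2} S. Cho and R. Song, Approximate factorizations for non-symmetric jump processes, arXiv:2504.14763.
\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).
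\bibitem{FM} R.~L. Frank and K. Merz, On Sobolev norms involving Hardy operators in a half-space, arXiv:2303.05348.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{JM} T. Jakubowski and P. Maciocha, Heat kernel estimates of fractional Schr\"odinger operators with Hardy potential on half-line, arXiv:2311.06683.
\bibitem{JW} T. Jakubowski and J. Wang, Heat kernel estimates of fractional Schr\"odinger operators with negative Hardy potential, \emph{Potential Anal.} 53 (2020), 997--1024.
\bibitem{KS} K. Kaleta and R.~L. Schilling, Progressive intrinsic ultracontractivity and heat kernel estimates for non-local Schr\"odinger operators, arXiv:1903.12004.
\bibitem{KW} M. Kassmann and M. Weidner, The parabolic Harnack inequality for nonlocal equations, \emph{Duke Math. J.} 173 (2024).
\bibitem{Kw} M. Kwa\'snicki, Fractional Laplace operator and its properties, in \emph{Handbook of Fractional Calculus with Applications}, Vol.~1, de Gruyter, 2019.
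\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).
\bibitem{SWW} R. Song, P. Wu and S. Wu, Heat kernel estimates for regional fractional Laplacians with multi-singular critical potentials in $C^{1,\beta}$ open sets, arXiv:2203.03891.
\end{thebibliography}

\end{document}
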